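\documentclass[british]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode}
\usepackage[authoryear]{natbib}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ts}{\theta_\star}
\newcommand{\Search}{\textsf{Search}}
\newcommand{\Solve}{\textsf{Solve}}
\newtheorem{thm}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}

\title{Optimal Online Inference with Multi-modal\\ Likelihood Functions at Linear Cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\ts\in\R^d$ maximize the expected log-likelihood of a parametric model for i.i.d.\ data. Gerber and Heine showed that $\ts$ can be learnt online at the almost sure rate $\log(t)^{(1+\varepsilon)/2}t^{-1/2}$, even if the objective has several modes. Their cost per observation is exponential in $d$, and they asked for a method with linear cost. We give one. For any $N\in\{2,\dots,d+1\}$ it evaluates the likelihood of each observation at no more than $N$ points, uses $O(d)$ memory and operations, and satisfies an exact law of the iterated logarithm. We assume only local asymptotic normality at $\ts$ and a separation condition. For $N=d+1$ the same estimator is asymptotically efficient under a weak extra condition, implied by the assumptions of Gerber and Heine, and four more evaluations remove this condition. Lower bounds in Gaussian models show that the rate, its constant and the dependence on $N$ are optimal. The results are asymptotic, and locating the highest mode may still take exponentially many observations.
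\end{abstract}

\section{Introduction}

Consider i.i.d.\ observations $(Y_t)_{t\geq1}$ and a possibly misspecified model $\{f_\theta,\ \theta\in\Theta\subseteq\R^d\}$, with $f_\theta(y)$ finite and jointly measurable. We put $f_\theta=0$ for $\theta\notin\Theta$ and write $\ell_\theta=\log f_\theta$. The aim is to estimate $\ts=\operatorname{argmax}_\theta\E[\ell_\theta(Y_1)]$ online: each observation is read once, and the time and memory spent on it are bounded uniformly in $t$. Memory is counted in real numbers, and evaluations of $f_\theta(Y_t)$ are counted separately from other operations.

Averaged stochastic approximation is asymptotically efficient \citep{PJ} and has an optimal almost sure behaviour \citep{Pel}, provided that it converges to $\ts$. When the objective is multi-modal this need not happen. Adding noise restores global convergence \citep{GM}, but at a very slow rate.

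\citet[Theorem 1 and Corollary 1]{GH} constructed a derivative free online estimator whose error is almost surely $O(\log(t)^{(1+\varepsilon)/2}t^{-1/2})$ for multi-modal objectives. Their result needs at least $K_\star^d$ likelihood evaluations per observation, where $K_\star\geq2$ is unknown and depends on the model. They conclude by asking for a procedure that reaches this rate, up to logarithmic factors, at a cost linear in $d$. The later particle algorithm of \citet{GD} can be run in any dimension. However, what is proved for it is the consistency of the distribution that the particles approximate, and its $t^{-1/2}$ rate is an empirical finding.

We answer the question with a new estimator $\hat\theta_t$. It uses $O(d)$ memory, and $O(d)$ operations and at most $N$ evaluations per observation, for any chosen $N\in\{2,\dots,d+1\}$. It needs no knowledge of the constants of the model, and
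\begin{equation}\label{eq:lil}
\limsup_{t\to\infty}\sqrt{\frac{t}{2\log\log t}}\;\|\hat\theta_t-\ts\|=\|V_N\|^{1/2},\qquad\P\text{-a.s.}
\end{equation}
Here $\|\cdot\|$ is the Euclidean or operator norm, $V_N$ is an explicit matrix, and $V_{d+1}$ is the usual asymptotic covariance of the maximum likelihood estimator (MLE). Thus two evaluations give the optimal rate in every dimension, and $d+1$ give the optimal constant. We also prove asymptotic efficiency, and lower bounds that match $V_N$ in Gaussian models. For a well-specified model our assumptions follow from differentiability in quadratic mean at $\ts$, an invertible Fisher information and separation in Hellinger distance. The likelihood may be non-differentiable, and the MLE need not exist.

The principle of combining a global and a local procedure is old. \citet{Fab} and \citet{Dip} obtain efficient limit laws for gradient recursions that are steered by a consistent auxiliary estimate, and \citet{Lee} prove a one-pass Bernstein--von Mises theorem for a second order recursion with a batch warm start. For convex objectives, \citet{Chen} show that an averaged Kiefer--Wolfowitz algorithm is efficient with $d+1$ evaluations, and \citet{Duchi} determine the price of using few evaluations up to constant or logarithmic factors. What we add is a complete global procedure with linear cost, its exact almost sure and distributional behaviour under local asymptotic normality at a single point, and lower bounds with sharp constants.

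Section~\ref{sub:idea} explains the construction. Section~\ref{sec:main} defines $\hat\theta_t$ and states the convergence results. Section~\ref{sec:disc} discusses the inputs of the algorithm and gives the lower bounds, and Section~\ref{sec:conc} lists open questions. All proofs are in the appendix.

\subsection{From the one-step estimator to an online estimator}\label{sub:idea}

Let $\dot\ell$ and $-H$ be the score and the Hessian of the objective at $\ts$, in the weak sense of Assumption~\ref{A1} below. A vector $g_s$ of finite differences of $\theta\mapsto\ell_\theta(Y_s)$, computed with step $h$ at a point $x$ that we call the \emph{anchor}, satisfies
\begin{equation}\label{eq:heur}
g_s\approx\dot\ell(Y_s)-H(x-\ts),
\end{equation}
with a bias $o(h)$ when $\|x-\ts\|=O(h)$. Adding $H^{-1}$ times the average of the $g_s$ to $x$ is Le Cam's one-step method \citep{LY}.

Nothing is known about the speed of this $o(h)$. Most observations must therefore be processed with an anchor that already has the final order of accuracy, and such an anchor cannot be computed from a negligible part of the sample. On the other hand, \eqref{eq:heur} is affine in $x$, so it can be averaged over changing anchors. We improve the anchor in stages of geometrically increasing length and keep the finite differences of all the stages.

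\citet{GH} point out that it is hard to compare the mode visited by a moving iterate with other modes. We avoid such comparisons by dividing time into \emph{epochs} and finding the anchor afresh in each of them. Almost surely only finitely many epochs start in a wrong mode, and their effect on the averages is $O(1/t)$.

\section{The estimator $\hat\theta_t$}\label{sec:main}

Let $e_1,\dots,e_d$ be the canonical basis of $\R^d$. We write $D_{a,a'}(y)$ for $\ell_a(y)-\ell_{a'}(y)$ clipped to $[-1,1]$, with $D_{a,a'}(y)=0$ if $f_a(y)=f_{a'}(y)=0$. In the next two subsections $1/\rho$ is an integer.

\subsection{The global search}

The routine $\Search(\rho)$ selects a point by pairwise tests, in the tradition of Le Cam and \citet{Bir}. Let $b=\rho^{-4}$ and $\mathcal G=b^{-1}\mathbb Z^d\cap[-b,b]^d$. The routine goes through the ordered pairs $(x,x')\in\mathcal G^2$ in lexicographic order, and for each pair it reads $b$ batches of $b$ new observations. The point $x$ \emph{wins the duel} $(x,x')$ if its likelihood is strictly larger than that of $x'$ on more than half of the batches. The output is the last $x$ that wins all its duels $(x,x')$ with $\|x-x'\|\geq\rho/2$, or $0$ if there is none. Only three points and a few scalars are stored.

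\subsection{The Newton directions}

The routine $\Solve(c,\rho,v)$ approximates $H^{-1}v$, given a point $c$ near $\ts$. It starts from $w=0$, repeats $1/\rho$ times the update
\begin{equation}\label{eq:solve}
w\gets w+\rho^{1/2}(v-\hat Hw),\qquad
\hat H_{ij}=\rho^{-2}\big(\bar D_{c+\rho e_j,\,c}-\bar D_{c+\rho e_i+\rho e_j,\,c+\rho e_i}\big),
\end{equation}
and returns $w$. Each $\bar D$ is an average over $\rho^{-3}$ new observations. The entries $\hat H_{ij}$ are computed one at a time and discarded once they have been added into $\hat Hw$, so no matrix is stored. Iterations with fresh Hessian estimates are used by \citet{ABH}, and the use of a small part of a stream to process a gradient estimated on a large batch appears in \citet{Fro}.

\subsection{The score estimates}

For every $s\geq1$ draw, independently, a uniform sign $\sigma_s$ and a uniform subset $I_s$ of $\{1,\dots,d\}$ of size $N-1$. Put
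\begin{equation}\label{eq:score}
g_s(x,h)=\frac{d}{N-1}\sum_{i\in I_s}\frac{D_{x+\sigma_she_i,\,x}(Y_s)}{\sigma_sh}\,e_i,\qquad
\xi_s=\frac{d}{N-1}\sum_{i\in I_s}\dot\ell_i(Y_s)\,e_i .
\end{equation}
Apart from the clipping and the sign, $g_s$ is the Kiefer--Wolfowitz estimate with coordinates sampled without replacement studied by \citet{Chen}. It needs $N$ evaluations. The i.i.d.\ vectors $\xi_s$ are used only in the analysis, and $\xi_s=\dot\ell(Y_s)$ when $N=d+1$. We define
$$V_N=H^{-1}\E[\xi_1\xi_1^\top]H^{-1}.$$
The matrix $\E[\xi_1\xi_1^\top]$ is obtained from the covariance of $\dot\ell(Y_1)$ by multiplying the diagonal entries by $\frac d{N-1}$ and the others by $\frac{d(N-2)}{(N-1)(d-1)}$.

\subsection{Algorithm summary}

For $p\geq1$ let $k_p=\lceil p/(16d)\rceil$ and $\rho_p=4^{-k_p}$. The estimator $\hat\theta_t$ is the value of $\hat\theta$ in Algorithm~\ref{algo} after $Y_t$ has been processed.

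\begin{algorithm}[ht]
\caption{(Definition of $\hat\theta_t$)}\label{algo}
\begin{algorithmic}[1]
\Require $N\in\{2,\dots,d+1\}$, and either $\lambda_p=\sqrt{\log(p+2)}$ or $\lambda_p=1$ for all $p$
\State Set $\hat\theta$, $\nu$, $S_x$ and $S_g$ to zero
\For{epoch $p=1,2,\dots$}
\State $c\gets\Search(\rho_p)$ and $x\gets c$
\For{stage $k=k_p,\dots,p$}
\State $n\gets2^p8^k$, $h\gets\lambda_p4^{-k}$ and $G\gets0$
\For{each of $8^k$ blocks}
\For{each of the next $2^p$ observations $Y_s$}\label{line:main}
\State $g\gets g_s(x,h)$
\State $\nu\gets\nu+1$, $S_x\gets S_x+x$, $S_g\gets S_g+g$ and $G\gets G+g$
\EndFor
\State $\hat\theta\gets S_x/\nu+\Solve(c,\rho_p,S_g/\nu)$
\EndFor
\State $w\gets\Solve(c,\rho_p,G/n)$, and $x\gets x+w$ if $\|w\|\leq nh^3$
\EndFor
\EndFor
\end{algorithmic}
\end{algorithm}

We call the observations read on Line~\ref{line:main} \emph{main}, and those read by \Search{} and \Solve{} \emph{auxiliary}. The former need $N$ evaluations and the latter two, and all need $O(d)$ further operations. The schedule is deterministic and does not depend on $N$ or $(\lambda_p)$.

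Epoch $p$ has at most $2\cdot8^p$ blocks and between $16^p$ and $2\cdot16^p$ main observations. Since $b=\rho_p^{-4}=O(2^{p/(2d)})$, \Search{} reads $O(b^{4d+2})=O(8^p)$ observations and each call of \Solve{} reads $2d^2b=O(2^{p/2})$. Hence $t\asymp16^p$ during epoch $p$, and only $O(t^{7/8})$ of the first $t$ observations are auxiliary. The constants in these counts depend on $d$.

\subsection{Convergence results}

Our results bound the remainder
$$\Delta_t=\hat\theta_t-\ts-\frac1t\sum_{s=1}^tH^{-1}\xi_s .$$

\begin{thm}\label{thm:main}
Let Assumptions~\ref{A1} and~\ref{A2} of Section~\ref{sub:ass} hold, and let $N\in\{2,\dots,d+1\}$.
\begin{enumerate}
\item[(i)] If $\lambda_p=\sqrt{\log(p+2)}$, then $\Delta_t=o(\sqrt{\log\log t/t})$, $\P$-a.s.
\item[(ii)] If $\lambda_p=\sqrt{\log(p+2)}$ and Assumption~\ref{A3} also holds, then $\Delta_t=o(t^{-1/2})$, $\P$-a.s.
\item[(iii)] If $\lambda_p=1$, then $\Delta_t=o_\P(t^{-1/2})$.
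\end{enumerate}
\end{thm}

The law of the iterated logarithm and the central limit theorem for i.i.d.\ vectors give the following consequence.

\begin{corollary}\label{cor}
In cases (i) and (ii) the limit \eqref{eq:lil} holds. In cases (ii) and (iii), $\sqrt t(\hat\theta_t-\ts)$ converges in distribution to $\mathcal N_d(0,V_N)$.
\end{corollary}

By Proposition~\ref{prop} below, case (ii) covers every model allowed in the theorem of \citet{GH}. For $N=d+1$ it is an almost sure version of the usual expansion of the MLE. In a regular well-specified model $V_{d+1}$ is the inverse Fisher information.

\subsection{Extensions}\label{sub:ext}

Without Assumption~\ref{A3}, Theorem~\ref{thm:main} uses different steps for the two limit theorems. We now obtain both for a single estimator. We keep the larger step and correct its bias along one random coordinate. The correction can be unreliable when the anchor is unusually far from $\ts$, so we check it against an intermediate step, in the spirit of \citet{Lep}.

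Run on the same data a \emph{pilot} copy of Algorithm~\ref{algo}, with two evaluations and $\lambda_p=1$. Run also Algorithm~\ref{algo} with $N$ evaluations and $\lambda_p=\sqrt{\log(p+2)}$, changing each stage as follows.
\begin{enumerate}
\item At the start of the stage, replace $x$ by the pilot's anchor $y$ if $\|x-y\|\leq h$.
\item Let $h_0=4^{-k}$, let $u$ be the smallest of $h,h/2,h/4,\dots$ that is at least $\sqrt{hh_0}$, and let $A=B=0$. For a uniform element $\iota_s$ of $I_s$ write
$$\delta_s(v)=\frac{d}{\sigma_sv}\,D_{x+\sigma_sve_{\iota_s},\,x}(Y_s)\,e_{\iota_s}.$$
\item For each main observation, add the correction $\delta_s(h_0)-\delta_s(h)$ to $g$ before $g$ is used. Add this correction also to $A$, and add $\delta_s(h_0)-\delta_s(u)$ to $B$. If $\|B\|>nu/2$, raise an \emph{alarm}, after which this item is skipped for the rest of the stage. Otherwise, if $\|A\|>nu$, double $u$ and reset $A=B=0$.
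\end{enumerate}
When $u=h$ we have $A=B$, so $u$ never exceeds $h$. The pilot needs two evaluations, and $\delta_s(h_0)$ and $\delta_s(u)$ need one each. The other costs remain $O(d)$.

\begin{thm}\label{thm:both}
Under Assumptions~\ref{A1} and~\ref{A2} the modified algorithm, which uses at most $N+4$ evaluations per observation, satisfies both $\Delta_t=o(\sqrt{\log\log t/t})$, $\P$-a.s., and $\Delta_t=o_\P(t^{-1/2})$. Both conclusions of Corollary~\ref{cor} therefore hold.
\end{thm}

\subsection{Assumptions on the model}\label{sub:ass}

We suppose that $f_{\ts}(Y_1)>0$ a.s.\ and put $L_n(\theta)=\sum_{s\leq n}(\ell_\theta-\ell_{\ts})(Y_s)$. The first assumption is local asymptotic normality, in a form that allows misspecification \citep[compare][]{KV}. The second is its counterpart outside the $n^{-1/2}$-neighbourhoods of $\ts$. Both concern deterministic sequences, so no supremum of the likelihood has to be controlled.

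\begin{assumption}\label{A1}
There are a symmetric positive definite matrix $H$ and a function $\dot\ell$, with $\E\dot\ell(Y_1)=0$ and $\E\|\dot\ell(Y_1)\|^2<\infty$, such that for every bounded sequence $(v_n)$ in $\R^d$
$$L_n(\ts+v_n/\sqrt n)=\frac1{\sqrt n}\sum_{s\leq n}v_n^\top\dot\ell(Y_s)-\frac12v_n^\top Hv_n+o_\P(1).$$
\end{assumption}

\begin{assumption}\label{A2}
If $\sqrt n\|\theta_n-\ts\|\to\infty$, then $L_n(\theta_n)\to-\infty$ in probability.
\end{assumption}

Let $Q(a)=\frac12(a-\ts)^\top H(a-\ts)$ and
$$R_{a,a'}=D_{a,a'}(Y_1)-(a-a')^\top\dot\ell(Y_1)+Q(a)-Q(a').$$
Let $\omega$ be the smallest non-decreasing function such that $\omega(r)\geq r$ and, whenever $a$ and $a'$ are within distance $r$ of $\ts$,
\begin{equation}\label{eq:omega}
|\E R_{a,a'}|\leq\omega(r)r^2,\qquad\E R_{a,a'}^2\leq\omega(r)^2r^2 .
\end{equation}
Assumption~\ref{A1} implies that $\omega(r)\to0$ as $r\to0$ (Lemma~\ref{lem:omega}). A rate is needed only in Theorem~\ref{thm:main}(ii).

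\begin{assumption}\label{A3}
$\omega(r)=O(1/\log(1/r))$ as $r\to0$.
\end{assumption}

\begin{proposition}\label{prop}
Assumptions~\ref{A1} and~\ref{A2} hold in each of the following cases.
\begin{enumerate}
\item[(a)] $Y_1$ has density $f_{\ts}$, the model is differentiable in quadratic mean at the interior point $\ts$ with invertible Fisher information, and $\sup_{\|\theta-\ts\|\geq\epsilon}\int\sqrt{f_\theta f_{\ts}}<1$ for every $\epsilon>0$.
\item[(b)] For a square integrable $\dot\ell$ and a positive definite $H$, as $u\to0$,
$$\E\big(L_1(\ts+u)-u^\top\dot\ell(Y_1)\big)^2=o(\|u\|^2),\qquad\E L_1(\ts+u)=-\tfrac12u^\top Hu+o(\|u\|^2),$$
and for every $\epsilon>0$ there are tests $\phi_n=\phi_n(Y_1,\dots,Y_n)$ such that $\E\phi_n\to0$ and $\sup_{\|\theta-\ts\|\geq\epsilon}\E[(1-\phi_n)e^{L_n(\theta)}]\to0$.
\end{enumerate}
Moreover, the first three of the five assumptions of \citet{GH} imply both (b) and Assumption~\ref{A3}.
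\end{proposition}

Case (a) includes the Laplace location model, whose log-likelihood is not differentiable. It also includes the mixture $\frac12\mathcal N(0,1)+\frac12\mathcal N(\theta_1,e^{\theta_2})$, whose likelihood is unbounded for every sample.

\section{Discussion}\label{sec:disc}

\subsection{The parameter $N$}

Call \emph{$N$-query procedure} any sequence of estimators $(\tilde\theta_t)$ that has access to $Y_t$ only through at most $N$ values $f_\theta(Y_t)$, requested at time $t$. Each query may depend on all earlier answers and on independent randomization. Memory and computing time are unrestricted.

Fix $\tau>0$ and let $\Theta$ be the open unit ball. For $\theta\in\Theta$ and $y=(z,z')\in\R^d\times\R$ let
\begin{equation}\label{eq:gauss}
f_\theta(y)=\exp(\theta^\top z-\|\theta\|^2/2+\tau z').
\end{equation}
This is the density of $\mathcal N_{d+1}((\theta,0),I)$ with respect to $e^{-\tau z'}\mathcal N_{d+1}(0,I)$. The term $\tau z'$ plays the role of the part of a log-likelihood that does not involve $\theta$.

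\begin{thm}\label{thm:lower}
Let $N\geq1$ and $\beta=\min\{d,\,N-1+(1+\tau^2)^{-1}\}$. For every $N$-query procedure in the well-specified model \eqref{eq:gauss}, and for Lebesgue almost every $\ts\in\Theta$:
\begin{enumerate}
\item[(i)] $\limsup_{t\to\infty}\sqrt{t/(2\log\log t)}\,\|\tilde\theta_t-\ts\|\geq\sqrt{d/\beta}$ almost surely;
\item[(ii)] if $\sqrt t(\tilde\theta_t-\ts)$ converges in distribution to $\mathcal N_d(0,V)$, then $\det V\geq(d/\beta)^d$.
\end{enumerate}
\end{thm}

In this model $V_N=\frac d{N-1}I$ for all $\tau$. Letting $\tau\to\infty$ shows that neither constant in Corollary~\ref{cor} can be improved in general, for any $N\in\{2,\dots,d+1\}$. For each $\tau>0$, no procedure with $N\leq d$ is efficient. Finally, $d+1$ queries determine $Y_t$, so the bounds with $\beta=d$ apply to all estimators, online or not.

\subsection{The schedule}

The numerical constants in Algorithm~\ref{algo} were chosen to keep the proofs short, and we do not propose it as a practical method. The dependence on $d$ is linear for the cost per observation, but the time from which the asymptotic results become accurate is at least exponential in $d$. As \citet{GH} note, an exponential total effort is in general needed to find the highest mode. When the model has more structure, \Search{} can be replaced by any routine that reads a deterministic number $O(8^p)$ of observations in epoch $p$ and returns a point within $\rho_p$ of $\ts$, outside events whose probabilities are summable.

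\section{Conclusion}\label{sec:conc}

Multi-modality costs nothing, to first order, in either the accuracy of an online estimator or its work per observation. Three questions remain. Without Assumption~\ref{A3} we obtain each optimal limit theorem with $d+1$ evaluations, but both together only with $d+5$, and we do not know whether the extra evaluations are needed. For $N\leq d$ and anisotropic models, adapting the directions in \eqref{eq:score} may improve on $V_N$. Lastly, a version with good finite sample guarantees remains to be found.

\appendix
\section{Proofs}

Throughout, $C$ is a finite constant that may change from line to line and may depend on $d$, the model and the law of $Y_1$. In stage $k$ of epoch $p$ we have
\begin{equation}\label{eq:sched}
nh^2=\lambda_p^22^{p-k}\geq1,\qquad h\leq\lambda_p\rho_p,\qquad\text{and}\qquad\sum_{k=k_p}^pnh\leq2\lambda_p4^p ,
\end{equation}
and $\rho_p$ decreases geometrically. We write $\P_*$ for the probability given all the auxiliary observations and everything that precedes the current stage. Under $\P_*$ the anchor is fixed, and the main observations of the stage, with their random signs and subsets, are i.i.d. Within a stage we number them $1,\dots,n$.

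\subsection{The local expansion and the auxiliary routines}

\begin{lemma}\label{lem:omega}
Under Assumption~\ref{A1}, $\omega(r)\to0$ as $r\to0$.
\end{lemma}

\begin{proof}
Let $W_u=L_1(\ts+u)-u^\top\dot\ell(Y_1)+\frac12u^\top Hu$. Let $u\to0$ along any sequence of non-zero vectors, and put $n=\lceil\|u\|^{-2}\rceil$. By Assumption~\ref{A1} the sum of $n$ independent copies of $W_u$ tends to $0$ in probability. In particular $n\P(W_u=-\infty)\to0$, so this value can be disregarded. The $n$th power of the characteristic function of $W_u$ tends to $1$ locally uniformly, which forces $W_u\to0$ in probability.

The row sums of a null array of independent variables tend to $0$ in probability only if the following sums also tend to $0$: those of the probabilities of exceeding any given $\epsilon>0$ in absolute value, and those of the means and of the variances of the variables truncated at $1$ \citep[Theorem 5.15]{Kal}. With $\tilde W_u=W_u\ind\{|W_u|\leq1\}$ it follows that
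$$\P(|W_u|>1/8)+|\E\tilde W_u|+\E\tilde W_u^2=o(\|u\|^2).$$

Now let $\|u\|,\|v\|\leq r$, and let $F$ be the event on which $|W_u|$, $|W_v|$ and $r\|\dot\ell(Y_1)\|$ are all at most $1/8$. Then $\P(F^c)=o(r^2)$, uniformly in $u$ and $v$. For small $r$ there is no clipping on $F$, so $R'=R_{\ts+u,\ts+v}-\tilde W_u+\tilde W_v$ vanishes on $F$. On $F^c$ we have $|R'|\leq C(1+r\|\dot\ell(Y_1)\|)$. Hence $\E R'^2=o(r^2)$ and $\E|R'|\leq(\P(F^c)\E R'^2)^{1/2}=o(r^2)$, again uniformly.
\end{proof}

\begin{lemma}\label{lem:aux}
Let $\eta_p=C(\omega(3\rho_p)+\rho_p^{1/4})$. There are events $\Omega_p$, determined by the auxiliary observations and with $\sum_p\P(\Omega_p^c)<\infty$, such that on $\Omega_p$ the following holds in epoch $p$: $\|c-\ts\|\leq\rho_p$, and every call of \Solve{}, with any input $v$, returns a $w$ with $\|w-H^{-1}v\|\leq\eta_p\|v\|$.
\end{lemma}

\begin{proof}
We may take $p$ large. Write $\rho=\rho_p$, and let $x^*\in\mathcal G$ be a closest point to $\ts$, so that $\|x^*-\ts\|\leq\sqrt d/b\leq\rho/4$. By Assumption~\ref{A1}, $L_b(x^*)\to0$ in probability. Since $\sqrt b\rho\to\infty$, Assumption~\ref{A2} gives $\sup\P(L_b(\theta)\geq-1)\to0$, the supremum being over $\|\theta-\ts\|\geq\rho/4$. So if $\|x'-x^*\|\geq\rho/2$, a batch strictly favours $x^*$ over $x'$ with probability at least $3/4$. By Hoeffding's inequality, with probability at least $1-2|\mathcal G|e^{-b/8}$, for all such $x'\in\mathcal G$ the point $x^*$ wins $(x^*,x')$ and $x'$ does not win $(x',x^*)$. Then $x^*$ qualifies as an output and no such $x'$ does, so $\|c-\ts\|\leq\rho$.

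Condition on such a $c$. The points in \eqref{eq:solve} are within $3\rho$ of $\ts$, and the corresponding second difference of $Q$ is $\rho^2H_{ij}$. By \eqref{eq:omega}, $|\E\hat H_{ij}-H_{ij}|\leq18\,\omega(3\rho)$. Each $\bar D$ averages $\rho^{-3}$ variables that are bounded by $1$ and have variance at most $C\rho^2$. By Bernstein's inequality it is within $\rho^{9/4}$ of its mean, except with probability $2\exp(-\rho^{-1/2}/C)$. The epoch contains at most $C16^p$ such averages. So, outside events with summable probabilities, all its matrices satisfy $\|\hat H-H\|\leq\gamma:=C(\omega(3\rho)+\rho^{1/4})$.

Let $\mu$ be the smallest eigenvalue of $H$. For large $p$ we have $\gamma\leq\mu/2$ and $\rho^{1/2}\|H\|\leq1$. An update \eqref{eq:solve} then maps the error $E=\|w-H^{-1}v\|$ to at most $(1-\rho^{1/2}\mu/2)E+\rho^{1/2}\gamma\|v\|/\mu$. The final error is at most $(\mu^{-1}e^{-\mu\rho^{-1/2}/2}+2\gamma/\mu^2)\|v\|\leq\eta_p\|v\|$.
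\end{proof}

\subsection{The score estimates and the anchors}

For a main observation with anchor $x$ and score estimate $g_s$, let
\begin{equation}\label{eq:zeta}
\zeta_s=g_s-\xi_s+H(x-\ts).
\end{equation}
With sums and maxima in $k$ running over the stages of epoch $p$, define
$$U_p=\sum_k\max_{j\leq n}\Big\|\sum_{s\leq j}\zeta_s\Big\|,\qquad X_p=\sum_kn\|x-\ts\|,\qquad\kappa_p=1+\max_k\frac{\|x-\ts\|}h .$$
By \eqref{eq:sched}, $X_p\leq2\kappa_p\lambda_p4^p$.

\begin{lemma}\label{lem:mom}
If $\|x-\ts\|+h\leq zh$, then $\|\E_*\zeta_s\|\leq Cz^2\omega(zh)h$ and $\E_*\|\zeta_s\|^2\leq Cz^2\omega(zh)^2$. Consequently, for $z\geq1$,
\begin{equation}\label{eq:L2}
\E\big[U_p^2\ind\{\kappa_p\leq z\}\big]^{1/2}\leq Cz^2\omega(z\lambda_p\rho_p)\lambda_p4^p .
\end{equation}
\end{lemma}

\begin{proof}
Let $\chi_i=\frac d{N-1}\ind\{i\in I_s\}$, which has mean $1$. With $R$ evaluated at $Y_s$, coordinate $i$ of $\zeta_s$ is
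$$\frac{\chi_iR_{x+\sigma_she_i,\,x}}{\sigma_sh}+(1-\chi_i)[H(x-\ts)]_i-\tfrac12\chi_i\sigma_shH_{ii}.$$
The last two terms are centred and bounded by $Czh\leq C\omega(zh)$, and \eqref{eq:omega} applies to the first. This gives the moment bounds. By Doob's inequality and $\sqrt n\leq nh$, the contribution of such a stage to $U_p$ has conditional $L^2$ norm at most $Cz^2\omega(zh)nh$. Summing over the stages gives \eqref{eq:L2}.
\end{proof}

\begin{lemma}\label{lem:exp}
Let $Z_s$ be i.i.d.\ in $\R^d$, with $\|Z_s\|\leq a/h$, $\|\E Z_s\|\leq\gamma h$ and $\E\|Z_s\|^2\leq\gamma$. If $\epsilon$ is large enough in terms of $(a,\gamma,d)$, or if $\gamma$ is small enough in terms of $(a,\epsilon,d)$, then for all $n$
$$\P\Big(\max_{j\leq n}\Big\|\sum_{s\leq j}Z_s\Big\|>\epsilon nh\Big)\leq2de^{-3nh^2}.$$
\end{lemma}

\begin{proof}
Since $e^y\leq1+y+y^2e^{|y|}$, each coordinate satisfies $\E e^{\pm\alpha hZ_{s,i}}\leq\exp\{h^2\gamma(\alpha+\alpha^2e^{\alpha a})\}$ for $\alpha>0$. The maximal inequality for non-negative supermartingales bounds the probability by
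$$2d\exp\big\{-nh^2\big(\alpha\epsilon/\sqrt d-\gamma(\alpha+\alpha^2e^{\alpha a})\big)\big\}.$$
Take $\alpha=1$ in the first case and $\alpha=4\sqrt d/\epsilon$ in the second.
\end{proof}

Put $\xi'_s=\xi_s\ind\{\|\dot\ell(Y_s)\|\leq1/h\}$ and $\zeta'_s=g_s-\xi'_s+H(x-\ts)$. As $h\to0$ we have $\E\|\xi_s-\xi_s'\|=o(h)$ and $\E\|\xi_s-\xi_s'\|^2=o(1)$, while $\|g_s\|+\|\xi'_s\|\leq C/h$. The first case of Lemma~\ref{lem:exp} gives a constant $z_0$ such that
\begin{equation}\label{eq:xi}
\P_*\Big(\Big\|\sum_{s\leq n}\xi'_s\Big\|>z_0nh\Big)\leq Ce^{-3nh^2}.
\end{equation}
The second case and Lemma~\ref{lem:mom} show that for any fixed $K,\epsilon>0$, in all stages of all sufficiently late epochs,
\begin{equation}\label{eq:P}
\P_*\Big(\max_{j\leq n}\Big\|\sum_{s\leq j}\zeta'_s\Big\|>\epsilon nh\Big)\leq Ce^{-3nh^2}\qquad\text{if }\|x-\ts\|\leq Kh .
\end{equation}

\begin{lemma}\label{lem:anchor}
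Let $K=2+16\|H^{-1}\|(z_0+1)$.
\begin{enumerate}
\item[(a)] If $\lambda_p=\sqrt{\log(p+2)}$, then a.s.\ $\kappa_p\leq K+1$ for all large $p$, and $U_p=o(\lambda_p4^p)$.
\item[(b)] If $\lambda_p=1$, then $\P(\Omega_p\cap\{\kappa_p>z\})\leq Cz^{-2}$ for all large $p$ and all $z\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p$ be large and work on $\Omega_p$. Call a stage \emph{good} if $\|x-\ts\|\leq Kh$. The first stage is good. Consider a good stage with $nh^2\geq2K$. By \eqref{eq:xi} and \eqref{eq:P}, except with conditional probability $Ce^{-3nh^2}$, we have $\|G/n+H(x-\ts)\|\leq(z_0+1)h$. In that case
\begin{equation}\label{eq:newton}
\|x+w-\ts\|\leq\|H^{-1}\|(z_0+1)h+\eta_p(\|H\|K+z_0+1)h\leq Kh/8 .
\end{equation}
Then $\|w\|\leq2Kh\leq nh^3$, so the move is accepted. The next stage has step $h/4$ and is therefore good.

(a) All stages have $nh^2\geq2K$, and $\sum_ke^{-3nh^2}\leq Cp^{-3}$. By the Borel--Cantelli lemma all stages of all late epochs are good. By \eqref{eq:P}, for each $\epsilon>0$ we also have eventually $U_p\leq2\epsilon\lambda_p4^p+T_p$, where $T_p$ is the sum of $\|\xi_s-\xi'_s\|$ over the main observations of the epoch. Put $v_p=4^p/\lambda_p$, so that $v_{p+1}\geq2v_p$, and put $j=p-k$ and $M=\|\dot\ell(Y_1)\|$. Then
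$$\sum_p\frac{\E T_p}{\lambda_p4^p}\leq C\sum_{j\geq0}8^{-j}\,\E\Big[M\sum_pv_p\ind\{v_p<4^jM\}\Big]\leq C\sum_{j\geq0}2^{-j}\E M^2<\infty .$$
Thus $T_p=o(\lambda_p4^p)$ a.s.

(b) Let $J$ be an integer with $2^J\geq2K$. Except with probability $C\exp(-2^J)$, all stages $k\leq\max(k_p,p-J)$ are good. The last of them has $\|x-\ts\|\leq K4^{J-p}$. A move accepted at the end of stage $k$ has length at most $8^{p-k}4^{-p}$, so the remaining moves have total length at most $2\cdot8^J4^{-p}$. As $h\geq4^{-p}$, we get $\kappa_p\leq1+(K+2)8^J$. This tail bound is stronger than the one claimed.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{lemma}\label{lem:sum}
Let $p$ be the epoch that contains time $t$. Almost surely, as $t\to\infty$,
$$t\|\Delta_t\|\leq C\sum_{q\leq p}U_q+C(\eta_{p-1}+\eta_p)\Big(\Big\|\sum_{s\leq t}\xi_s\Big\|+\sum_{q\leq p}X_q\Big)+o(\sqrt t).$$
\end{lemma}

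\begin{proof}
Let a bar denote an average over the $\nu$ main observations that enter $\hat\theta_t$. By \eqref{eq:zeta}, $\bar g=\bar\xi+\bar\zeta-H(\bar x-\ts)$. The value $\hat\theta_t$ was computed in epoch $p-1$ or $p$. So by Lemma~\ref{lem:aux}, a.s.\ for large $t$,
$$\|\hat\theta_t-\ts-H^{-1}\bar\xi\|\leq C\|\bar\zeta\|+(\eta_{p-1}+\eta_p)\|\bar g\|.$$
We have $\nu\|\bar\zeta\|\leq\sum_{q\leq p}U_q$ and $\nu\|\bar x-\ts\|\leq\sum_{q\leq p}X_q$. Moreover $\nu=t-O(t^{7/8})$ and $\sum_{s\leq t}\xi_s=O(\sqrt{t\log\log t})$ a.s. It remains to show that the $\xi_s$ with $s\leq t$ that are omitted from $\bar\xi$ have sum $o(\sqrt t)$.

The omitted indices are the auxiliary ones and an initial segment of at most one block. The auxiliary indices form a deterministic set with $O(t^{7/8})$ elements up to $t$, so the law of the iterated logarithm deals with them.

For the blocks of epoch $p$, replace $\xi_s$ by $\xi_s\ind\{\|\xi_s\|\leq4^p\}$. Since $\sum_p16^p\P(\|\xi_1\|>4^p)<\infty$, this a.s.\ changes finitely many terms. The new terms have mean $O(4^{-p})$. By Doob's $L^4$ inequality, for large $p$ the probability that a partial sum within one of the at most $2\cdot8^p$ blocks exceeds $\epsilon4^p$ in norm is at most
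$$C\epsilon^{-4}\,8^p\,256^{-p}\Big(2^p\,\E\big[\|\xi_1\|^4\ind\{\|\xi_1\|\leq4^p\}\big]+4^p\Big).$$
This is summable in $p$, because $\sum_p16^{-p}y^4\ind\{y\leq4^p\}\leq2y^2$.
\end{proof}

Recall that $4^p\asymp\sqrt t$, that $\log p\sim\log\log t$ and that $\eta_p\to0$. Part (i) of the theorem follows from Lemmas~\ref{lem:anchor}(a) and~\ref{lem:sum}.

For part (ii), Assumption~\ref{A3} and \eqref{eq:L2} give
$$\sum_p16^{-p}\,\E\big[U_p^2\ind\{\kappa_p\leq K+1\}\big]\leq C\sum_p\lambda_p^2/p^2<\infty .$$
With Lemma~\ref{lem:anchor}(a) this yields $U_p=o(4^p)$ a.s. Also $\eta_p=O(1/p)=o(1/\lambda_p)$, and Lemma~\ref{lem:sum} applies.

For part (iii) it is enough, by Lemma~\ref{lem:sum}, to show that
\begin{equation}\label{eq:goal}
\sum_{q\leq p}U_q=o_\P(4^p),\qquad\sum_{q\leq p}X_q=O_\P(4^p).
\end{equation}
Let $z_q=\min\{q,\,z(3/2)^{p-q}\}$ and $\epsilon>0$. By Lemmas~\ref{lem:aux} and~\ref{lem:anchor}(b) we can choose $q_0$ and $z$, not depending on $p$, such that with probability at least $1-\epsilon$ we have $\kappa_q\leq z_q$ for all $q_0\leq q\leq p$. On this event $\sum_{q=q_0}^pX_q\leq Cz4^p$. By \eqref{eq:L2},
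$$\sum_{q=q_0}^p\E\big[U_q\ind\{\kappa_q\leq z_q\}\big]\leq Cz^24^p\sum_{q=q_0}^p(9/16)^{p-q}\omega(q\rho_q)=o(4^p).$$
The epochs before $q_0$ contribute a finite amount that does not depend on $p$. This proves \eqref{eq:goal}.\qed

\subsection{Proof of Theorem~\ref{thm:both}}

Define $\zeta_s$, $\zeta'_s$, $U_p$, $X_p$ and $\kappa_p$ from the anchors and the corrected score estimates that are actually used. Lemma~\ref{lem:sum} is unchanged. The vector $\delta_s(v)$ is the estimate \eqref{eq:score} with two evaluations and step $v$. Hence $\delta_s(v)-\delta_s(v')$ is a difference of two remainders, each of which obeys the moment bounds of Lemma~\ref{lem:mom}. Call \emph{phase} a period during which $u$ is constant. A phase starts at a stopping time and has at most $n$ observations, so maximal inequalities for $n$ i.i.d.\ terms apply to it.

\emph{The almost sure bound.} We check that \eqref{eq:P} remains true. Given $K$ and $\epsilon$, fix $i\geq0$ with $4(1+2d)2^{-i}\leq\epsilon$. In late epochs $u$ starts below $u^*=2^{-i}h$. The phase with $u=u^*$ can end with a doubling only if
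$$\|A-B\|=\Big\|\sum\big(\delta_s(u^*)-\delta_s(h)\big)\Big\|>nu^*/2 .$$
Since $i$ is fixed and $\|x-\ts\|\leq Kh$, the summands are bounded by $2^{i+1}d/h$, with mean $o(h)$ and second moment $o(1)$. By Lemma~\ref{lem:exp} this doubling has probability at most $2de^{-3nh^2}$.

A single correction has norm at most $2d/h_0\leq2dnu$, because $nh_0^2\geq1$ and $u\geq h_0$. So $\|A\|\leq(1+2d)nu$ throughout a phase. If $u$ never exceeds $u^*$, all partial sums of the corrections in the stage are therefore bounded by $2(1+2d)nu^*\leq\epsilon nh/2$. Applying the original \eqref{eq:P} with $\epsilon/2$ proves \eqref{eq:P} for the modified algorithm.

The proof of Lemma~\ref{lem:anchor}(a) uses the score estimates only through \eqref{eq:P}. By \eqref{eq:newton} the next stage starts within $K/2$ times its step from $\ts$. Passing to the pilot's anchor adds at most one step, so that stage is still good. Thus Lemma~\ref{lem:anchor}(a) holds, and the almost sure bound follows. In particular $U_q+X_q=O(\lambda_q4^q)$ a.s.

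\emph{The bound in probability.} Let $\kappa^\circ_q$ be the pilot's value of $\kappa_q$. Call epoch $q$ \emph{regular} if $\kappa_q^\circ\leq\lambda_q^{1/4}$, all its stages use the pilot's anchors, and it has no alarm. Consider a stage with anchor $y$ such that $\|y-\ts\|+h_0\leq zh_0$, where $z\leq\lambda_q^{1/4}$. Put $g_s^\circ=g_s(y,h)+\delta_s(h_0)-\delta_s(h)$, and let $\zeta_s^\circ$ be its remainder \eqref{eq:zeta}. Since $\E_*g_s(y,h)=\E_*\delta_s(h)$ and $zh_0\leq h$, Lemma~\ref{lem:mom} gives
\begin{equation}\label{eq:circ}
\|\E_*\zeta^\circ_s\|\leq Cz^2\omega(2h)h_0,\qquad\E_*\|\zeta^\circ_s\|^2\leq Cz^2\omega(2h)^2 .
\end{equation}
Let $U_q^\circ$ be defined like $U_q$ from the $\zeta^\circ_s$ at the pilot's anchors. As for \eqref{eq:L2},
\begin{equation}\label{eq:L2circ}
\E\big[U_q^\circ\ind\{\kappa_q^\circ\leq z\}\big]\leq Cz^2\omega(2\lambda_q\rho_q)4^q,\qquad1\leq z\leq\lambda_q^{1/4}.
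\end{equation}
In a regular epoch $U_q=U_q^\circ$ and $X_q\leq2\kappa_q^\circ4^q$.

We next bound the probability that regularity first fails in such a stage, for large $q$, on $\Omega_q\cap\{\kappa^\circ_q\leq\lambda_q^{1/4}\}$. Note that the first stage uses the pilot's anchor $c$. Since $z^2h_0\leq\lambda_q^{1/2}h_0\leq u\leq h$, the increments of $B$ have mean $o(u)$, uniformly, and second moment at most $C\lambda_q^{1/2}$. By Kolmogorov's inequality a phase raises an alarm with probability at most $C\lambda_q^{1/2}/(nu^2)$. The sum over the values of $u$ is at most $C\lambda_q^{-1/2}2^{k-q}$.

If there is no alarm, the point reached at the end of the stage is within $C\|\bar g^\circ\|+2\lambda_q^{1/4}h_0$ of the pilot's next anchor, where $\bar g^\circ$ is the average of $g_s^\circ$ over the stage. By \eqref{eq:circ}, $\bar g^\circ$ has mean $o(h)$ and total variance at most $C\lambda_q^{1/2}/n$. By Chebyshev's inequality this distance exceeds $h/4$ with probability at most $C\lambda_q^{-1/2}2^{k-q}$. Summing over $k$ and applying Lemma~\ref{lem:anchor}(b) to the pilot, we obtain
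$$\P(\text{epoch $q$ is not regular})\leq\P(\Omega_q^c)+C\lambda_q^{-1/2}.$$

Let $p'=p-\lceil\log_2\lambda_p\rceil$. With probability tending to $1$ all epochs $q\in(p',p]$ are regular. For these epochs the proof of \eqref{eq:goal} applies, with \eqref{eq:L2circ} in place of \eqref{eq:L2} and with $z_q=\min\{\lambda_q^{1/4},z(3/2)^{p-q}\}$. The earlier epochs contribute $O(\lambda_p4^{p'})=o(4^p)$ a.s. So \eqref{eq:goal} holds, and Lemma~\ref{lem:sum} completes the proof.\qed

\subsection{Proof of Proposition~\ref{prop}}

(a) Assumption~\ref{A1} is the local asymptotic normality of models that are differentiable in quadratic mean, with $H$ the Fisher information \citep[Theorem 7.2]{vdV}. The hypotheses give $\int\sqrt{f_\theta f_{\ts}}\leq1-\min(1,\|\theta-\ts\|^2)/C$. So $\E e^{L_n(\theta_n)/2}\to0$ whenever $\sqrt n\|\theta_n-\ts\|\to\infty$, which implies Assumption~\ref{A2}.

(b) The two expansions force $\E\dot\ell(Y_1)=0$. The variable $W_u$ in the proof of Lemma~\ref{lem:omega} then has mean and second moment $o(\|u\|^2)$, and Chebyshev's inequality gives Assumption~\ref{A1}. For $\|u\|\leq\epsilon$, with $\epsilon$ small, $L_n(\ts+u)$ has mean at most $-n\|u\|^2/C$ and variance at most $Cn\|u\|^2$. For $\|\theta-\ts\|\geq\epsilon$ and any fixed $z$,
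$$\P(L_n(\theta)\geq-z)\leq\E\phi_n+e^z\,\E[(1-\phi_n)e^{L_n(\theta)}]\to0$$
uniformly. These two facts give Assumption~\ref{A2}.

The second assumption of \citet{GH} is the testing condition in (b). Their first and third imply that, near $\ts$, the map $\theta\mapsto\ell_\theta(Y_1)$ is Lipschitz with a constant that has all moments, and is three times differentiable with an integrable bound on the third derivatives. They also state that its expected Hessian $-H$ at $\ts$ is negative definite. As $\ts$ is a maximizer, $\E\dot\ell(Y_1)=0$, and Taylor's formula gives
$$|\E W_u|\leq C\|u\|^3,\qquad\E|W_u|\leq C\|u\|^2,\qquad\E|W_u|^3\leq C\|u\|^3 .$$
By the Cauchy--Schwarz inequality $\E W_u^2\leq C\|u\|^{5/2}$, so (b) holds. Clipping changes a number $y$ by at most $\min(y^2,|y|^3)$. Within distance $r$ of $\ts$ the clipping error therefore has mean $O(r^3)$ and second moment $O(r^4)$. Hence $\omega(r)=O(r^{1/4})$.\qed

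\subsection{Proof of Theorem~\ref{thm:lower}}

Keep the function \eqref{eq:gauss}, and for any $\mu\in\R^d$ let $\P_\mu$ be the law under which $Y_t\sim\mathcal N_{d+1}((\mu,0),I)$. A query outside $\Theta$ reveals nothing, and a query $\theta\in\Theta$ reveals $(\theta,\tau)^\top Y_t$. After Gram--Schmidt orthogonalization, the answers at time $t$ are equivalent to $b_j^\top Y_t$ for at most $N$ orthonormal vectors $b_j$, each determined by the earlier answers and the randomization.

Let $b_j'$ consist of the first $d$ coordinates of $b_j$. Given $\mu$ and the past, $b_j^\top Y_t\sim\mathcal N(\mu^\top b_j',1)$. So under a Gaussian prior on $\mu$ the posterior is Gaussian, and time $t$ adds $\sum_jb_j'b_j'^\top$ to its precision matrix. The trace of this increment is at most $d$, by Bessel's inequality. Also $\|b_1'\|^2\leq(1+\tau^2)^{-1}$ and $\|b_j'\|\leq1$. The trace is therefore at most $\beta$.

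(ii) Take any non-degenerate Gaussian prior. By the inequality of arithmetic and geometric means, the posterior density at time $t$ is at most $((\beta t+O(1))/(2\pi d))^{d/2}$. For $r>0$ let $B_r$ be a ball of radius $r$ and put
$$F_r(\mu)=\liminf_{t\to\infty}\P_\mu(\sqrt t\|\tilde\theta_t-\mu\|<r).$$
By Fatou's lemma the prior mean of $F_r$ is at most $(\beta/(2\pi d))^{d/2}\operatorname{vol}(B_r)$. Letting the prior concentrate at a Lebesgue point of $F_r$ shows that $F_r(\mu)$ obeys the same bound, for almost every $\mu$ and all rational $r$. For such $\mu$, a limit law $\mathcal N_d(0,V)$ gives at most this mass to the open ball of radius $r$ about $0$. Letting $r\to0$ shows that $V$ is invertible and $(\det V)^{-1/2}\leq(\beta/d)^{d/2}$.

(i) Take the prior $\mathcal N_d(0,I)$. Fix $\epsilon\in(0,1)$ and an integer $M\geq2$, and put $t_k=M^k$ and $a_k=\sqrt{2\log k/t_k}$. At each time $t_k$ add an observation of $\mu$ with independent $\mathcal N_d(0,(\epsilon t_k)^{-1}I)$ noise, which the procedure does not use. Let $\mathcal F_k$ be generated by the randomization and by the answers and added observations up to time $t_k$. The law of $\mu$ given $\mathcal F_k$ is Gaussian, with some mean $m_k$. Its precision matrix is at least $\epsilon t_kI$ and, for large $k$, has trace at most $(\beta+3\epsilon d)t_k$. In particular it has variance at least $d/((\beta+3\epsilon d)t_k)$ in some direction.

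Put $c_1=(1-\epsilon)\sqrt{d/(\beta+3\epsilon d)}$ and $c_2=\sqrt{2d/\epsilon}$. Gaussian tail bounds give, for large $k$,
$$\P(\|\tilde\theta_{t_k}-\mu\|>c_1a_k\mid\mathcal F_k)\geq\frac1k,\qquad\P(\|m_k-\mu\|>c_2a_k\mid\mathcal F_k)\leq\frac{2d}{k^2}.$$
The event $E_k=\{\|\tilde\theta_{t_k}-m_{k+1}\|>c_1a_k-c_2a_{k+1}\}$ belongs to $\mathcal F_{k+1}$, and $\P(E_k\mid\mathcal F_k)\geq1/k-2d/k^2$. By L\'evy's conditional Borel--Cantelli lemma, infinitely many $E_k$ occur almost surely. Also $\|m_k-\mu\|\leq c_2a_k$ eventually. Therefore
$$\limsup_{k\to\infty}\|\tilde\theta_{t_k}-\mu\|/a_k\geq c_1-2c_2M^{-1/2}\qquad\text{a.s.}$$
Since $\log\log t_k\sim\log k$, letting $M\to\infty$ and then $\epsilon\to0$ proves the bound almost surely under the joint law of $\mu$ and the data. Fubini's theorem gives it $\P_\mu$-a.s.\ for almost every $\mu$.\qed

\end{document}
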